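\documentclass[reqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\child}[1]{\mathsf{Chi}(#1)}
\newcommand{\childn}[2]{\mathsf{Chi}^{\langle#1\rangle}(#2)}
\newcommand{\parent}[1]{\mathsf{par}(#1)}
\newcommand{\parentn}[2]{\mathsf{par}^{\langle#1\rangle}(#2)}

\begin{document}

\title[The largest disc of an analytic model]
{The Largest Disc Carrying an Analytic Model\\ for a Weighted Shift on a Rooted Directed Tree}
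\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\lambda$ be a bounded weighted shift with positive weights on a leafless rooted directed tree, and let $E:=\ker S_\lambda^*$. Chavan and Trivedi modelled $S_\lambda$ as multiplication by $z$ on a reproducing kernel Hilbert space of $E$-valued holomorphic functions on a disc, assuming left-invertibility and finite branching index. We remove both assumptions and find the largest possible disc. A non-degenerate model exists on the disc of radius $r$ if and only if $r\le\rho_\lambda$, where $\rho_\lambda$ is computed from the weights by a branched continued fraction. On the largest disc the model can be chosen with an orthonormal basis of polynomials, and with a kernel whose non-zero diagonals are restricted by the positions of the branching vertices. The radius $\rho_\lambda$ can exceed, by an arbitrary factor, both the exact radius of Shimorin's model and the distance from $0$ to the approximate point spectrum.
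\end{abstract}

\maketitle

\section{Preliminaries}

A classical unilateral weighted shift is multiplication by $z$ on a space of power series, and the largest disc on which all these series converge has radius $\liminf_n(\lambda_1\cdots\lambda_n)^{1/n}$ \cite{Shields}. For the weighted shifts on directed trees of Jab{\l}o\'nski, Jung and Stochel \cite{JJS}, a vector-valued model was obtained by Chavan and Trivedi \cite{CT} when the shift is left-invertible and the tree has finite branching index. In this paper we determine, for every bounded shift with positive weights on a leafless rooted tree, exactly which discs carry a model.

We write $\D_r:=\{z\in\mathbb C:|z|<r\}$. The bounded operators between Hilbert spaces $X$ and $Y$ are denoted by $B(X,Y)$, and $P_M$ is the orthogonal projection onto a subspace $M$. The symbols $r(T)$ and $\sigma_{ap}(T)$ stand for the spectral radius and the approximate point spectrum. In a reproducing kernel Hilbert space $\mathscr H$ of vector-valued functions, $\ev_w$ is evaluation at $w$, the kernel is $\kappa_{\mathscr H}(z,w)=\ev_z\ev_w^*$, and $\mathscr M_z$ is multiplication by $z$. We use the conventions $1/\infty=0$, $1/0=\infty$ and $0\cdot\infty=0$.

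\emph{Throughout, $\mathscr T$ is a countable, leafless, rooted directed tree with vertex set $V$, and $S=S_\lambda$ is a bounded weighted shift on $H:=l^2(V)$ with positive weights.} The tree need not be locally finite. In the notation of \cite{JJS,CT} for children and parents,
\[
Se_u=\sum_{v\in\child u}\lambda_ve_v,\qquad (S^*x)(u)=\sum_{v\in\child u}\lambda_vx(v).
\]
The \emph{level} $n_v$ of a vertex is defined by $v\in\childn{n_v}{\rt}$. Put $H_n:=l^2(\childn n\rt)$ and $P_n:=P_{H_n}$. Let $V_\prec$ be the set of vertices with at least two children. The \emph{branching index} is $k_{\mathscr T}:=1+\sup\{n_u:u\in V_\prec\}$, with $k_{\mathscr T}:=0$ if $V_\prec=\emptyset$.

We call $\{\rt\}$ and the sets $\child u$ the \emph{families} of $\mathscr T$. They partition $V$, and $E:=\ker S^*$ is the orthogonal sum of the spaces $E\cap l^2(F)$ over all families $F$. Such a summand is non-zero exactly when $F$ lies in
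\[
V_*:=\{\rt\}\cup\child{V_\prec}.
\]
Put $E_n:=E\cap H_n$, and let $E_{\rm fin}$ be the linear span of the $E_n$. It is dense in $E$, and equals $E$ if $k_{\mathscr T}<\infty$. The function $\delta(v):=\|P_Ee_v\|^2$ is positive exactly on $V_*$, and
\[
\delta(\rt)=1,\qquad \delta(v)=1-\frac{\lambda_v^2}{\|Se_{\parent v}\|^2}\quad(v\ne\rt).
\]

\begin{lemma}\label{diag}
Let $D:V\to[0,\infty]$ and $M:=\sup_{v\in V_*}\delta(v)D(v)$. Then
\[
M\le\sup\Big\{\sum_{v\in V}D(v)|g(v)|^2:g\in E,\ \|g\|=1\Big\}\le3M.
\]
\end{lemma}

\begin{proof}
For $v\in V_*$, the unit vector $g=\delta(v)^{-1/2}P_Ee_v$ has $g(v)=\delta(v)^{1/2}$. This gives the first inequality. Now let $g\in E$ and let $F\subseteq V_*$ be a family. Since $\sum_{v\in F}(1-\delta(v))\le1$, at most one $v\in F$ has $\delta(v)<1/2$. For that vertex,
$|g(v)|^2=|\langle\chi_Fg,P_Ee_v\rangle|^2\le\delta(v)\|\chi_Fg\|^2$.
At the other vertices of $F$ we have $D\le2M$. Hence $\sum_FD|g|^2\le3M\|\chi_Fg\|^2$, and we sum over $F$.
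\end{proof}

Put $\lambda'_v:=\lambda_v/\|Se_{\parent v}\|^2$, $\beta_0:=1$ and
\[
\beta_n(u):=\sum_{v\in\childn nu}\big(\lambda'_v\lambda'_{\parent v}\cdots\lambda'_{\parentn{n-1}v}\big)^2\in(0,\infty]\qquad(n\ge1).
\]
The shift $S$ is left-invertible if and only if $\inf_u\|Se_u\|>0$. In that case its \emph{Cauchy dual} $S':=S(S^*S)^{-1}$ is the weighted shift with weights $\lambda'_v$, and
\[
S^*S'=I,\qquad S'S^*=I-P_E,\qquad\beta_n(u)=\|S'^ne_u\|^2.
\]
Shimorin's model \cite{Shimorin} then sends $f\in H$ to $\sum_n(P_ES'^{*n}f)z^n$, which converges for $|z|<1/r(S')$. For $k_{\mathscr T}<\infty$, \cite[Theorem 2.7]{CT} realizes this model on the disc of radius
\begin{equation}\label{rCT}
r_\lambda=\liminf_{n\to\infty}\Big(\sum_{n_u\le k_{\mathscr T}}\beta_n(u)\Big)^{-1/(2n)}.
\end{equation}
(This is \cite[Definition 2.5]{CT}, with the terms grouped by their $n$th parent.) That theorem also shows that the kernel has bandwidth at most $k_{\mathscr T}$, that the polynomials are dense, and that there is an orthonormal basis of polynomials with at most $k_{\mathscr T}+1$ non-zero coefficients.

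Later work has gone in several directions. Pietrzycki \cite{P} extended Shimorin's construction to annuli, with radii expressed through the weights when the branching index is finite. Budzy\'nski, Dymek and Ptak \cite{BDP} studied scalar point evaluations and discs in the point spectrum of $S^*$. Chavan, Pradhan and Trivedi \cite{CPT} proved the wandering subspace property without left-invertibility. Bounded point evaluations were studied by Trivedi \cite{T} for operators with that property, and by Mandal and Trivedi \cite{MT} for balanced shifts.

General operator theory supplies a second disc. By a theorem of Badea and Mbekhta \cite{BM}, a left-invertible Hilbert space operator $T$ has left inverses whose spectral radii approach $1/\operatorname{dist}(0,\sigma_{ap}(T))$, and any of them can be used in Shimorin's construction. Golovanov \cite{G} has recently shown that this infimum need not be attained, and that the Moore--Penrose inverse can miss it even when it is attained. Example \ref{ex1} shows that the largest disc may be much larger than both this disc and the disc of convergence of Shimorin's model.

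The main theorem relies on one result that we do not prove.

\begin{theorem}[Allan \cite{Allan}]\label{allan}
Let $X,Y$ be separable Hilbert spaces, and let $\gamma:\D_r\to B(X,Y)$ be holomorphic with every $\gamma(w)$ bounded below. Then there is a holomorphic $\Psi:\D_r\to B(Y,X)$ with $\Psi(w)\gamma(w)=I_X$ for all $w$.
\end{theorem}

Allan's theorem concerns functions with values in a unital Banach algebra. To get the form above, apply it to $\gamma(w)\oplus I_{l^2}$, after identifying $X\oplus l^2$ with $Y\oplus l^2$, and take a corner of the left inverse.

Section 2 states the main theorem and compares it with \cite{CT}. Section 3 contains the proof. The examples of Section 4 show the size of the gain and the need for the variable exponent in our formula. Section 5 places the new radius between two spectral radii of $S$.

\section{Main Result: Statement and Consequences}

To speak of a largest disc, we must say which realizations are allowed. We require only non-degeneracy.

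\begin{definition}\label{model}
An \emph{analytic model} of $S$ on $\D_r$ consists of a reproducing kernel Hilbert space $\mathscr H$ of $E$-valued holomorphic functions on $\D_r$ and a unitary $U:H\to\mathscr H$ with $US=\mathscr M_zU$, such that
\begin{itemize}
\item[(M1)] $\kappa_{\mathscr H}(w,w)$ is invertible for every $w\in\D_r$;
\item[(M2)] $\{h\in\mathscr H:h(0)=0\}$ is the closure of $z\mathscr H$.
\end{itemize}
The model is \emph{normalized} if $Ug$ is the constant function $g$ for every $g\in E$. It is \emph{full} if the $E$-valued polynomials belong to $\mathscr H$ and are dense in it.
\end{definition}

\begin{remark}
The model of \cite{CT} is both normalized and full. Either property alone forces (M1) and (M2). Indeed, if $\mathscr H$ contains the constants then $\ev_w$ is onto, which is (M1). In the normalized case $\mathscr H=E\oplus\overline{z\mathscr H}$, which gives (M2). In the full case the inclusion of $E$ in $\mathscr H$ is bounded, by the closed graph theorem. So if polynomials $p_n$ tend to $h$ and $h(0)=0$, then $p_n-p_n(0)\to h$. Realizations without (M1) and (M2) are treated in Section 5.
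\end{remark}

For $t\ge0$, define functions on $V$ by
\[
R_t^{(0)}(u):=1,\qquad R_t^{(N+1)}(u):=1+t^2\Big(\sum_{v\in\child u}\frac{\lambda_v^2}{R_t^{(N)}(v)}\Big)^{-1}.
\]
They increase with $N$ to a function $R_t:V\to[1,\infty]$. By dominated convergence,
\begin{equation}\label{rec}
R_t(u)=1+\frac{t^2}{c_t(u)},\qquad\text{where}\quad c_t(u):=\sum_{v\in\child u}\frac{\lambda_v^2}{R_t(v)}.
\end{equation}
These are the series and parallel laws for effective resistance \cite{LP}. Continued fractions of this kind were used by Grosse-Erdmann and Papathanasiou \cite{GP} to characterize chaotic backward shifts on trees. If $v$ is the only child of $u$, then $R_t(u)=1+t^2R_t(v)/\lambda_v^2$. By induction on the level,
\begin{equation}\label{finite}
R_t<\infty\text{ on }V_*\quad\Longrightarrow\quad R_t<\infty\text{ on }V.
\end{equation}

\begin{definition}\label{radii}
Put $b_n:=\sup_{u\in V_*}\delta(u)\beta_n(u)$ and
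\[
\rho^\circ_\lambda:=\sup\Big\{t\ge0:\sum_{n\ge0}b_nt^{2n}<\infty\Big\}.
\]
If $\rho_\lambda^\circ=0$, set $\rho_\lambda:=0$. Otherwise fix $s$ with $0<s<\rho_\lambda^\circ$; if $S$ is left-invertible, $s=0$ is also allowed. Then $R_s$ is finite (Lemma \ref{normal}). Put
\[
\delta_s(\rt):=1,\qquad\delta_s(v):=1-\frac{\lambda_v^2}{R_s(v)\,c_s(\parent v)}\quad(v\ne\rt),
\]
and define
\begin{equation}\label{rho}
\rho_\lambda:=\sup\Big\{t\ge s:\ \sup_{v\in V_*}\delta_s(v)^\theta\,\frac{R_t(v)}{R_s(v)}<\infty\ \text{ for some }\theta\in(0,1)\Big\}.
\end{equation}
\end{definition}

If $S$ is left-invertible, then $b_n\le\|S'^n\|^2$, so $\rho_\lambda^\circ\ge1/r(S')>0$. The choice $s=0$ then gives the simpler formula
\begin{equation}\label{rho0}
\rho_\lambda=\sup\Big\{t\ge0:\ \sup_{v\in V_*}\delta(v)^\theta R_t(v)<\infty\ \text{ for some }\theta\in(0,1)\Big\}.
\end{equation}

\begin{theorem}\label{main}
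Let $S_\lambda$ be a bounded weighted shift with positive weights on a leafless rooted directed tree $\mathscr T$. Then $\rho_\lambda$ does not depend on the choice of $s$, and the following hold for $r>0$.
\begin{itemize}
\item[(A)] $S_\lambda$ has an analytic model on $\D_r$ if and only if $r\le\rho_\lambda$.
\item[(B)] $S_\lambda$ has a normalized model on $\D_r$ if and only if $r\le\rho^\circ_\lambda$. If $k_{\mathscr T}<\infty$, then $\rho_\lambda^\circ=\rho_\lambda$.
\item[(C)] $S_\lambda$ has a full model on $\D_r$ whenever $r<\rho_\lambda$.
\end{itemize}
For every $r\le\rho_\lambda$, the model in {\rm(A)} can be chosen with the following properties.
\begin{itemize}
\item[(i)] $\ker(\mathscr M_z^*-\overline w)=\kappa_{\mathscr H}(\cdot,w)E$ for every $w\in\D_r$.
\item[(ii)] $\kappa_{\mathscr H}(z,w)=\sum_{j,k\ge0}C_{j,k}z^j\overline w^k$, where $C_{0,0}=I_E$, and $C_{j,k}=0$ unless $V_*$ meets $\childn{|j-k|}{V_*}$. In particular, $C_{j,k}=0$ if $|j-k|>k_{\mathscr T}$.
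\item[(iii)] The polynomials with coefficients in $E_{\rm fin}$ belong to $\mathscr H$ and are dense in it.
\item[(iv)] The orthonormal basis $\{Ue_v\}_{v\in V}$ consists of polynomials. The polynomial $Ue_v$ has at most $m_v+1$ non-zero coefficients, where $m_v\le k_{\mathscr T}$ is the number of branching vertices among the proper ancestors of $v$.
\end{itemize}
The model in {\rm(B)} is unique, is full, and satisfies {\rm(i)--(iv)}. If $S_\lambda$ is left-invertible, the model in {\rm(C)} can also be chosen to satisfy {\rm(i)--(iv)}.
\end{theorem}

The first consequence decides when the radius of \cite{CT} is optimal.

\begin{corollary}\label{compare}
Let $S$ be left-invertible and let $k_{\mathscr T}<\infty$. If $\dim E<\infty$, then
\[
\rho_\lambda=r_\lambda=\liminf_{n\to\infty}\|S'^ne_{\rt}\|^{-1/n}.
\]
If $\dim E=\infty$, then $r_\lambda=0$, whereas $\rho_\lambda\ge1/r(S')>0$.
\end{corollary}

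\begin{proof}
By (B), $\rho_\lambda=\liminf_nb_n^{-1/(2n)}$. The set $W:=\{u:n_u\le k_{\mathscr T}\}$ contains $V_*$, and is finite exactly when $\dim E<\infty$. For each $u$ there is a constant $C_u$ such that, for all $n$,
\[
\beta_n(u)\le C_u\,\beta_{n+n_u}(\rt)\le C_u\|S'\|^{2n_u}\beta_n(\rt).
\]
So if $W$ is finite, then $\beta_n(\rt)\le b_n\le\sum_{u\in W}\beta_n(u)\le C\beta_n(\rt)$. This proves the first assertion. Since $S^{*n}S'^n=I$, we have $\beta_n(u)\ge\|S\|^{-2n}$. So if $W$ is infinite, every sum in \eqref{rCT} diverges.
\end{proof}

Thus the inequality $r_\lambda r(S')\ge1$ stated in \cite[Theorem 2.7]{CT} requires $\dim E<\infty$. It holds in general once $r_\lambda$ is replaced by $\rho_\lambda^\circ$.

\begin{corollary}\label{below}
If $\inf_v\lambda_v>0$, then $\rho_\lambda=\sup\{t\ge0:\sup_{v\in V_*}R_t(v)<\infty\}$.
\end{corollary}

\begin{proof}
Here $S$ is left-invertible and $\delta\ge\inf_v\lambda_v^2/\|S\|^2$ on $V_*$. Apply \eqref{rho0}.
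\end{proof}

\begin{remark}
By (A) and (C), $\rho_\lambda$ is also the supremum of the radii of full models. By (B), it is attained by a full model when $k_{\mathscr T}<\infty$ and $\rho_\lambda>0$. When $k_{\mathscr T}=\infty$, our model on $\D_{\rho_\lambda}$ contains the constants from the dense subspace $E_{\rm fin}$. We do not decide whether some model on this disc always contains all the constants. For general operators the analogous statement is false \cite[Theorem 1.1]{G}.
\end{remark}

\section{Proof of the Main Theorem}

The Cauchy dual lifts $e_u$ to the children of $u$ at the least cost for one step. The cheapest lift over all later steps follows an electric current, but it may define an unbounded operator. The condition $\theta<1$ allows us to combine the two rules into a bounded one (Lemma \ref{suff}), and it is forced by the existence of any model (Lemma \ref{nec}). A change of norm then removes left-invertibility, and an approximation argument reaches the radius $\rho_\lambda$ itself.

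We begin by describing models through eigenvectors of $S^*$, as in the Cowen--Douglas theory \cite{CD,CS}. A \emph{section} on $\D_r$ is a holomorphic function $\gamma(w)=\sum_n\gamma_nw^n$ with values in $B(E,H)$ such that $\gamma_0$ is the inclusion map and $S^*\gamma(w)=w\gamma(w)$. The last condition says that $S^*\gamma_{n+1}=\gamma_n$ for all $n$. A section is a \emph{frame} if every $\gamma(w)$ is bounded below. A frame is \emph{complete} if $\gamma(w)E=\ker(S^*-w)$ for every $w\in\D_r$.

A holomorphic function with values in $B(E,H)$ or $B(E,E)$ is \emph{graded} if its $n$th Taylor coefficient at $0$ maps $E\cap l^2(F)$ into $l^2(\childn nF)$, for every $n$ and every family $F$. Each set $\childn nF$ is a union of families. It follows that products of graded functions are graded, and so is the inverse of an invertible graded function equal to $I_E$ at $0$. Locally uniform limits of graded functions are graded, and $P_E\gamma$ is graded whenever $\gamma$ is.

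\begin{lemma}\label{frames}
Every frame $\gamma$ on $\D_r$ defines an analytic model by
\[
(Uf)(z):=\gamma(\overline z)^*f=\sum_{n\ge0}(\gamma_n^*f)z^n,\qquad\kappa_{\mathscr H}(z,w)=\gamma(\overline z)^*\gamma(\overline w).
\]
Conversely, if there is an analytic model on $\D_r$, then there is a frame on $\D_r$. Normalized models correspond exactly to frames with $P_E\gamma\equiv I_E$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a frame. If $x\in\ker S^{*(n+1)}$, then $g:=S^{*n}x\in E$ and $x-\gamma_ng\in\ker S^{*n}$. By induction,
\[
H_n\subseteq\ker S^{*(n+1)}\subseteq\gamma_0E+\dots+\gamma_nE.
\]
So $U$ is injective. Give $\mathscr H:=UH$ the norm that makes $U$ unitary. The formula for the kernel, the relation $US=\mathscr M_zU$ and (M1) follow from the definition of a frame. Since $(Uf)(0)=P_Ef$, (M2) holds.

Given a model, put $\gamma(w):=(\ev_{\overline w}U)^*$. This function is weakly holomorphic, hence holomorphic, and $S^*\gamma(w)=w\gamma(w)$. By (M1), each $\gamma(w)$ is bounded below. By (M2), the range of $\gamma(0)$ is $(SH)^\perp=E$. So $\gamma(w)\gamma(0)^{-1}$ is a frame. Finally, the adjoint of $\ev_{\overline w}U|_E$ is $P_E\gamma(w)$, which gives the last assertion.
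\end{proof}

\begin{lemma}\label{structure}
The model defined by a complete graded frame satisfies {\rm(i)--(iv)} of Theorem \ref{main}. Property {\rm(iii)} holds for every frame with $\gamma_nE_j\subseteq H_{j+n}$ for all $j,n$.
\end{lemma}

\begin{proof}
Since $\kappa_{\mathscr H}(\cdot,w)=U\gamma(\overline w)$, (i) is completeness. As $\gamma$ is graded, $\gamma_n^*e_v=0$ unless $n\le n_v$ and $\parentn nv\in V_*$. There are $m_v+1$ such $n$, which gives (iv). For $g\in E$,
\[
C_{j,k}g=\gamma_j^*\gamma_kg=\sum_{v\in V}\langle g,\gamma_k^*e_v\rangle\,\gamma_j^*e_v.
\]
A term vanishes unless $\parentn jv$ and $\parentn kv$ both lie in $V_*$. This gives (ii).

For (iii), consider the bounded maps
\[
\Gamma_n:E_0\oplus\dots\oplus E_n\to H_n,\qquad\Gamma_n(g_0,\dots,g_n):=\sum_{j=0}^n\gamma_{n-j}g_j.
\]
We have $H_0=E_0$, $S^*\Gamma_n(g_0,\dots,g_n)=\Gamma_{n-1}(g_0,\dots,g_{n-1})$ and $H_n\cap\ker S^*=E_n$. By induction each $\Gamma_n$ is bijective, and hence so is $\Gamma_n^*$. For $f\in H_n$, the components of $\Gamma_n^*f$ are the Taylor coefficients of $Uf$. Therefore $UH_n=\sum_{j=0}^nz^{n-j}E_j$, and (iii) follows.
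\end{proof}

By a \emph{projection onto $E$} we mean an operator $\Phi\in B(H,E)$ with $\Phi|_E=I_E$, not necessarily orthogonal. It \emph{preserves levels} if $\Phi H_n\subseteq E_n$ for all $n$.

\begin{lemma}\label{proj}
Let $\gamma$ be a section on $\D_r$.
\begin{itemize}
\item[(a)] If $\Phi\gamma\equiv I_E$ for a projection $\Phi$ onto $E$ that preserves levels, then $\gamma$ is a complete frame, and its model contains all the constants.
\item[(b)] If $\gamma$ is a frame and $0<\tau<r$, there is a projection $\Phi$ onto $E$ such that $\Phi\gamma(w)$ is invertible for $|w|\le\tau$. If $\gamma$ is graded, $\Phi$ can be chosen to preserve levels.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each $\gamma(w)$ has a left inverse, so $\gamma$ is a frame. Let $0\ne x\in\ker(S^*-w)$, and let $n$ be least with $P_nx\ne0$. Then $S^*P_nx=0$, so $P_n\Phi x=P_nx\ne0$. Thus $\Phi$ is injective on $\ker(S^*-w)$, and every $x$ in this space equals $\gamma(w)\Phi x$. Finally, $(U\Phi^*g)(z)=(\Phi\gamma(\overline z))^*g=g$ for $g\in E$.

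(b) Let $\sum_n\Psi_nw^n$ be a left inverse of $\gamma$ given by Theorem \ref{allan}, and put $\Phi:=\sum_{n\le N}\Psi_nS^{*n}$. Then $\Phi|_E=\Psi_0\gamma_0=I_E$. Also $\Phi\gamma(w)=(\sum_{n\le N}\Psi_nw^n)\gamma(w)$, which tends to $I_E$ uniformly on $|w|\le\tau$ as $N\to\infty$. So a large $N$ will do.

If $\gamma$ is graded, first replace $\Psi_n$ by $\widehat\Psi_n:=\sum_jP_{j+n}\Psi_nP_j$. This operator maps into $E$, and $\|\widehat\Psi_n\|\le\|\Psi_n\|$. For $g\in E_i$ we have $\widehat\Psi_n\gamma_kg=P_{i+n+k}\Psi_n\gamma_kg$. Comparing coefficients shows that $\sum_n\widehat\Psi_nw^n$ is again a left inverse of $\gamma$. The resulting $\Phi$ preserves levels.
\end{proof}

A \emph{backward orbit} of $x\in H$ is a sequence $(x_n)_{n\ge0}$ in $H$ with $x_0=x$ and $S^*x_{n+1}=x_n$. Put
\[
\|x\|_t^2:=\sum_{v\in V}R_t(v)|x(v)|^2\in[\,\|x\|^2,\infty\,].
\]
If $\|x\|_t<\infty$, then $c_t>0$ on the support of $x$, and we define
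\[
(B_tx)(v):=\frac{\lambda_v\,x(\parent v)}{R_t(v)\,c_t(\parent v)}
\]
at the children of that support, and $(B_tx)(v):=0$ elsewhere. The next lemma is a form of Thomson's principle (cf.\ \cite{LP,GP}).

\begin{lemma}\label{thomson}
Let $t>0$. Every backward orbit of $x$ satisfies $\|x\|_t^2\le\sum_nt^{2n}\|x_n\|^2$. If $\|x\|_t<\infty$, then
\begin{equation}\label{Bt}
S^*B_tx=x,\qquad\|x\|_t^2=\|x\|^2+t^2\|B_tx\|_t^2,
\end{equation}
and equality holds for the backward orbit $x_n=B_t^nx$.
\end{lemma}

\begin{proof}
Let $x=S^*y$. The Cauchy--Schwarz inequality, applied to $x(u)=\sum_v\lambda_vy(v)$, gives
\[
R_t^{(N+1)}(u)|x(u)|^2\le|x(u)|^2+t^2\sum_{v\in\child u}R_t^{(N)}(v)|y(v)|^2.
\]
Summing over $u$ and using induction on $N$, we get
$\sum_uR_t^{(N)}(u)|x_0(u)|^2\le\sum_{n\le N}t^{2n}\|x_n\|^2$
for every backward orbit. Now let $N\to\infty$.

If $\|x\|_t<\infty$, then $\|B_tx\|_t^2=\sum_u|x(u)|^2/c_t(u)$, and \eqref{Bt} follows from \eqref{rec}. Iterating \eqref{Bt} gives $\sum_nt^{2n}\|B_t^nx\|^2\le\|x\|_t^2$.
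\end{proof}

\begin{lemma}\label{normal}
A section with $P_E\gamma\equiv I_E$ exists on $\D_r$ if and only if $r\le\rho_\lambda^\circ$. It is unique, and it is a complete graded frame, which we denote by $\gamma^\circ$. If $S$ has a frame on some disc, then $\rho_\lambda^\circ>0$. If $s<\rho_\lambda^\circ$, then $R_s$ is finite on $V$.
\end{lemma}

\begin{proof}
The condition $P_E\gamma\equiv I_E$ says that $\gamma_{n+1}g\perp E$ for all $n\ge0$ and $g\in E$. That is, $\gamma_{n+1}g$ vanishes at the root and is proportional to $(\lambda_v)$ on each set $\child u$. Together with $S^*\gamma_{n+1}=\gamma_n$, this is equivalent to
\[
(\gamma_{n+1}g)(\rt)=0,\qquad(\gamma_{n+1}g)(v)=\lambda'_v\,(\gamma_ng)(\parent v)\quad(v\ne\rt).
\]
This recursion determines $\gamma_ng$ as a function on $V$, and $\|\gamma_ng\|^2=\sum_u\beta_n(u)|g(u)|^2$. By Lemma \ref{diag}, $b_n\le\|\gamma_n\|^2\le3b_n$, which proves the first assertion and the uniqueness. The recursion shows that $\gamma^\circ$ is graded, and Lemma \ref{proj}(a) with $\Phi=P_E$ shows that it is a complete frame.

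For any frame $\gamma$, the section $\sigma:=\gamma(P_E\gamma)^{-1}$ is defined near $0$ and has $P_E\sigma\equiv I_E$. So $\rho^\circ_\lambda>0$. Finally, let $0<s<\rho_\lambda^\circ$. Lemma \ref{thomson}, applied to $(\gamma_n^\circ g)_n$, gives $\|g\|_s<\infty$ for all $g\in E$. Hence $R_s$ is finite on $V_*$, and \eqref{finite} applies.
\end{proof}

The next two lemmas contain the main estimates.

\begin{lemma}\label{nec}
Let $S$ be left-invertible and have a frame on $\D_r$. For every $t\in(0,r)$ there is $\theta\in(0,1)$ such that $\sup_{v\in V_*}\delta(v)^\theta R_t(v)<\infty$.
\end{lemma}

\begin{proof}
Fix $\tau\in(t,r)$, take $\Phi$ from Lemma \ref{proj}(b), and replace the frame $\gamma$ by $\gamma(\Phi\gamma)^{-1}$. The new frame is holomorphic on a disc of radius greater than $\tau$. Thus $\|\gamma_n\|\le C\tau^{-n}$ for all $n$, and $\Phi\gamma_n=0$ for $n\ge1$. The bounded operator $B:=(I-\Phi)S'$ satisfies
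\[
S^*B=I,\qquad BS^*=(I-\Phi)(I-P_E)=I-\Phi.
\]
Hence $B\gamma_n=BS^*\gamma_{n+1}=\gamma_{n+1}$, and so $B^n|_E=\gamma_n$.

Fix $v\in V_*$. Let $g$ be the unit vector $\delta(v)^{-1/2}P_Ee_v$, and put $y_n:=\chi_{\childn nv}\,\gamma_ng$. Then $(y_n)$ is a backward orbit of $y_0=\delta(v)^{1/2}e_v$, and $\|y_n\|\le C\tau^{-n}$. Since $y_j-By_{j-1}=\Phi y_j\in E$,
\[
B^ny_0=y_n-\sum_{j=1}^n\gamma_{n-j}\Phi y_j.
\]
Therefore $\delta(v)^{1/2}\|B^ne_v\|\le C_1(n+1)\tau^{-n}$, with $C_1$ independent of $v$ and $n$. We also have $\|B^ne_v\|\le\|B\|^n$. A weighted geometric mean of these two bounds gives
\[
\delta(v)^\theta\|B^ne_v\|^2\le\big(C_1(n+1)\big)^{2\theta}\big(\tau^{-\theta}\|B\|^{1-\theta}\big)^{2n}.
\]
Choose $\theta<1$ so close to $1$ that $q:=t\tau^{-\theta}\|B\|^{1-\theta}<1$. As $(B^ne_v)_n$ is a backward orbit of $e_v$, Lemma \ref{thomson} yields
\[
\delta(v)^\theta R_t(v)\le\sum_{n\ge0}\big(C_1(n+1)\big)^{2\theta}q^{2n},
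\]
which is finite and independent of $v$.
\end{proof}

\begin{lemma}\label{suff}
Let $S$ be left-invertible, let $0<r<t$ and $\theta\in(0,1)$, and suppose that $M:=\sup_{v\in V_*}\delta(v)^\theta R_t(v)<\infty$. Then there is a bounded weighted shift $B$ on $\mathscr T$ with $S^*B=I$ such that $\gamma(w):=\sum_nw^nB^n|_E$ is a complete graded frame on $\D_r$. Its model is full.
\end{lemma}

\begin{proof}
By \eqref{finite}, $R:=R_t$ is finite on $V$. Note that $\delta R\le M$ on $V_*$. Choose $\eta\in(0,1/2)$ with
\[
(1+2M\eta)(1+M\eta^{1-\theta})\le t^2/r^2,
\]
and define
\[
Be_u:=\begin{cases}B_te_u&\text{if $\delta(v)\ge\eta$ for every }v\in\child u,\\ S'e_u&\text{otherwise.}\end{cases}
\]
In both cases $Be_u$ is supported in $\child u$ and $S^*Be_u=e_u$. We claim that
\begin{equation}\label{claim}
\sup_u\|Be_u\|<\infty,\qquad c_t(u)\|Be_u\|_t^2\le t^2/r^2\quad(u\in V).
\end{equation}

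In the first case $c_t(u)\|Be_u\|_t^2=1$. Also $R\le M/\eta$ on $\child u$, so
\[
\|Be_u\|^2\le\frac1{c_t(u)}\le\frac{M}{\eta\|Se_u\|^2}\le\frac M\eta\|S'\|^2.
\]

In the second case $\|Be_u\|\le\|S'\|$. The numbers $p_v:=1-\delta(v)=\lambda_v^2/\|Se_u\|^2$, for $v\in\child u$, have sum $1$, and
\[
c_t(u)\|Be_u\|_t^2=\Big(\sum_{v\in\child u}p_vR(v)\Big)\Big(\sum_{v\in\child u}\frac{p_v}{R(v)}\Big).
\]
This product is $1$ if $u$ has only one child. Otherwise $\child u\subseteq V_*$, and some child $v_0$ has $d:=\delta(v_0)<\eta$. The remaining $p_v$ have sum $d$. So the remaining children have $\delta>1/2$, and hence $1\le R\le2M$. The product is then at most
\begin{align*}
\big(R(v_0)+2Md\big)\Big(\frac1{R(v_0)}+d\Big)&\le(1+2Md)\big(1+dR(v_0)\big)\\
&\le(1+2M\eta)(1+M\eta^{1-\theta}).
\end{align*}
This proves \eqref{claim}.

The vectors $Be_u$ have disjoint supports, so $B$ is a bounded weighted shift with $S^*B=I$. By \eqref{claim} and \eqref{rec}, $r^2\|Be_u\|_t^2\le t^2/c_t(u)\le R(u)$. Hence $\|Bx\|_t\le r^{-1}\|x\|_t$ for all $x$. By Lemma \ref{diag},
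\[
\|B^ng\|\le r^{-n}\|g\|_t\le\sqrt{3M}\,r^{-n}\|g\|\qquad(g\in E).
\]
Thus $\gamma$ is a graded section on $\D_r$. The operator $\Phi:=I-BS^*$ is a projection onto $E$ that preserves levels, and $\Phi B=0$. So $\Phi\gamma\equiv I_E$. Lemmas \ref{proj}(a) and \ref{structure} finish the proof.
\end{proof}

We now reduce the general case to the left-invertible one.

\begin{lemma}\label{renorm}
Let $0<s<\rho_\lambda^\circ$. Let $\widetilde S$ be the weighted shift on $\mathscr T$ with weights
\[
\widetilde\lambda_v:=\lambda_v\big(R_s(\parent v)/R_s(v)\big)^{1/2},
\]
and mark the objects attached to it with a tilde.
\begin{itemize}
\item[(a)] $\widetilde S$ is bounded and left-invertible, and $\widetilde\delta=\delta_s$.
\item[(b)] For $t>s$ we have $R_t/R_s\le\widetilde R_t\le(1-s^2/t^2)^{-1}R_t/R_s$.
\item[(c)] For $r>s$, $S$ has a frame on $\D_r$ if and only if $\widetilde S$ has one. The same holds for complete graded frames.
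\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{rec}, $\|\widetilde Se_u\|^2=R_s(u)c_s(u)=c_s(u)+s^2$, which lies between $s^2$ and $\|S\|^2+s^2$. The same identity gives $\widetilde\delta=\delta_s$.

Define $Je_v:=R_s(v)^{-1/2}e_v$. Then $J$ is an injective contraction with range $\{x:\|x\|_s<\infty\}$. It satisfies $\|Jx\|_s=\|x\|$ and $S^*J=J\widetilde S^*$.

(b) We use Lemma \ref{thomson} for both shifts. The contraction $J$ maps backward orbits for $\widetilde S$ to backward orbits for $S$. Hence $R_t(v)/R_s(v)=\|Je_v\|_t^2\le\widetilde R_t(v)$. Conversely, suppose that $R_t(v)<\infty$, and let $x_n:=B_t^nJe_v$. Then
\[
\sum_nt^{2n}\|x_n\|_s^2\le\sum_{n,k}t^{2n}s^{2k}\|x_{n+k}\|^2\le\frac{\|Je_v\|_t^2}{1-s^2/t^2}.
\]
So $(J^{-1}x_n)$ is a backward orbit of $e_v$ for $\widetilde S$, and the upper bound follows.

(c) Let $\gamma$ be a frame for $S$ on $\D_r$. For $s<\tau<r$ and $g\in E$,
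\[
\|\gamma_ng\|_s^2\le\sum_ks^{2k}\|\gamma_{n+k}g\|^2\le C_\tau\tau^{-2n}\|g\|^2.
\]
Therefore $\gamma(w)E\subseteq JH$, and $J^{-1}\gamma$ is a holomorphic $B(E,H)$-valued function on $\D_r$.

Next, $\ker(S^*-w)\subseteq JH$ for every $w\in\mathbb C$. For $|w|\le s$, this follows from the preceding paragraph applied to the complete frame $\gamma^\circ$. For $|w|>s$, an eigenvector $x$ has the backward orbit $(w^{-n}x)$, so $\|x\|_s<\infty$. By the open mapping theorem, $J$ maps $\ker(\widetilde S^*-w)$ isomorphically onto $\ker(S^*-w)$. In particular $J_0:=J|_{\widetilde E}$ is an isomorphism onto $E$.

It follows that $\gamma\mapsto J^{-1}\gamma J_0$ and $\widetilde\gamma\mapsto J\widetilde\gamma J_0^{-1}$ take frames to frames and preserve completeness. They take graded functions to graded functions because $J$ is diagonal.
\end{proof}

The last lemma is the Runge approximation argument familiar from the trivialization of holomorphic bundles, carried out within graded functions.

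\begin{lemma}\label{patch}
Let $\rho>0$. If $S$ has a complete graded frame on $\D_r$ for every $r<\rho$, then it has one on $\D_\rho$.
\end{lemma}

\begin{proof}
Let $0<r_1<r_2<\cdots$ tend to $\rho$. We construct complete graded frames $\gamma^{(k)}$ on $\D_{r_{k+1}}$, for $k\ge1$, such that
\[
\gamma^{(k+1)}=\gamma^{(k)}Q_k\quad\text{and}\quad\|Q_k-I_E\|\le2^{-k}\quad\text{on }\overline{\D}_{r_k}.
\]
Choose $\gamma^{(1)}$ arbitrarily. Given $\gamma^{(k)}$, take a complete graded frame $\sigma$ on $\D_{r_{k+2}}$. By completeness, $\gamma^{(k)}=\sigma T$ on $\D_{r_{k+1}}$, where each $T(w)$ is invertible and $T(0)=I_E$. If $L$ is a left inverse of $\sigma(w_0)$, then $T=(L\sigma)^{-1}L\gamma^{(k)}$ near $w_0$. So $T$ is holomorphic. Taking $w_0=0$ and $L=P_E$ shows that $T$ is graded.

Let $A:=T^{-1}\,dT/dw$, and let $A_N$ be its $N$th Taylor polynomial. Let $T_N$ solve the linear equation
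\[
dT_N/dw=T_NA_N,\qquad T_N(0)=I_E.
\]
Then $T_N$ is entire and everywhere invertible. By Gronwall's inequality along radii, $T_N\to T$ uniformly on $\overline{\D}_{r_k}$. The function $wA(w)=T(w)^{-1}\,w\,dT/dw$ is graded, hence so is $wA_N(w)$. The recursion for the Taylor coefficients of $T_N$ then shows that $T_N$ is graded. For large $N$ we may take $\gamma^{(k+1)}:=\sigma T_N$ and $Q_k:=T^{-1}T_N$.

On $\overline{\D}_{r_k}$ the product $Q_kQ_{k+1}\cdots$ converges uniformly to an invertible function. So the $\gamma^{(k)}$ converge locally uniformly on $\D_\rho$ to a complete graded frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\rho_\lambda^\circ=0$, there is no model on any disc, by Lemmas \ref{frames} and \ref{normal}, and the theorem holds. So let $\rho_\lambda^\circ>0$. Fix $s$ as in Definition \ref{radii}, and let $\widetilde S$ be as in Lemma \ref{renorm}, with $\widetilde S:=S$ if $s=0$. By parts (a) and (b) of that lemma, a number $t>s$ belongs to the set in \eqref{rho} if and only if $\widetilde\delta^{\,\theta}\widetilde R_t$ is bounded on $V_*$ for some $\theta\in(0,1)$.

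Suppose that $S$ has a model on $\D_r$. If $r\le s$, then $r\le\rho_\lambda$ trivially. If $r>s$, then $\widetilde S$ has a frame on $\D_r$ by Lemmas \ref{frames} and \ref{renorm}(c), and Lemma \ref{nec} gives $r\le\rho_\lambda$. In particular $\rho_\lambda\ge\rho_\lambda^\circ>s$.

Conversely, let $s<r<\rho_\lambda$. By Lemma \ref{suff}, $\widetilde S$ has a complete graded frame on $\D_r$, and by Lemma \ref{renorm}(c) so does $S$. Lemma \ref{patch} now gives a complete graded frame $\gamma$ for $S$ on $\D_{\rho_\lambda}$. By Lemmas \ref{frames} and \ref{structure}, its restriction to any $\D_r$ with $r\le\rho_\lambda$ defines a model satisfying (i)--(iv). This proves (A). Since (A) characterizes $\rho_\lambda$, this number does not depend on $s$.

The first assertion of (B), and the stated properties of the normalized model, follow from Lemmas \ref{frames}, \ref{normal}, \ref{structure} and \ref{proj}(a). If $k_{\mathscr T}<\infty$, then $E=E_0\oplus\dots\oplus E_{k_{\mathscr T}}$. The operator $P_E\gamma(w)-I_E$ maps each $E_j$ into $\bigoplus_{i>j}E_i$, so it is nilpotent. Thus $\gamma(P_E\gamma)^{-1}$ is defined on all of $\D_{\rho_\lambda}$, and Lemma \ref{normal} gives $\rho_\lambda\le\rho^\circ_\lambda$.

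For (C), let $r<\rho_\lambda$. Lemma \ref{proj}(b) gives a projection $\Phi$ onto $E$, preserving levels, with $\Phi\gamma$ invertible on $\D_r$. The frame $\sigma:=\gamma(\Phi\gamma)^{-1}$ satisfies $\Phi\sigma\equiv I_E$. The $n$th Taylor coefficient of $\Phi\gamma$, and hence that of its inverse, maps $E_j$ into $E_{j+n}$. So $\sigma_nE_j\subseteq H_{j+n}$. By Lemmas \ref{proj}(a) and \ref{structure}, the model of $\sigma$ is full. If $S$ is left-invertible, then \eqref{rho0} and Lemma \ref{suff} give a full model that also satisfies (i)--(iv).
\end{proof}

\begin{remark}
Nothing is gained by allowing domains other than discs. Let $\Omega\ni0$ be open and connected, and suppose that $S$ is realized on $\Omega$ with (M1) and property (i) at every point. Then $(\ev_{\overline w}U)^*$ is a holomorphic family of isomorphisms of $E$ onto $\ker(S^*-w)$ for $\overline w\in\Omega$. The unitaries $\sum_ne^{in\varphi}P_n$ rotate these eigenspaces, so such a family exists near every point of $\D_r$, where $r:=\sup_{w\in\Omega}|w|$. Thus the eigenspaces form a holomorphic Hilbert bundle over $\D_r$. Every such bundle over a disc is holomorphically trivial \cite{Bu}. Hence $S$ has a frame on $\D_r$, and $\Omega\subseteq\D_{\rho_\lambda}$.
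\end{remark}

\section{Examples}

We compare $\rho^\circ_\lambda$ and $\rho_\lambda$ with
\[
\rho_\lambda^-:=\sup\{t\ge0:R_t\text{ is bounded on }V\},\qquad\rho_\lambda^+:=\sup\{t\ge0:R_t\text{ is finite on }V\}.
\]
Section 5 shows that $\rho_\lambda^-=\operatorname{dist}(0,\sigma_{ap}(S))$. Together with \eqref{finite}--\eqref{rho0} and Theorem \ref{main}, this gives
\[
\max\{\rho_\lambda^-,\rho_\lambda^\circ\}\le\rho_\lambda\le\rho_\lambda^+.
\]

Fix $0<a<1/2$. In all three examples $\|Se_u\|\ge a$ for every $u$. So $S$ is left-invertible, $\rho_\lambda^-\ge a$ and $\rho^\circ_\lambda\ge a$. Let $\mathcal N$ be the union of the runs $\{2^k+1,\dots,2^k+k\}$, $k\ge1$. It has $O(\log^2n)$ elements below $n$.

The first two examples use the comb with $V=\{(n,j):n,j\ge0\}$, root $(0,0)$ and
\[
\child{n,0}=\{(n+1,0),(n,1)\},\qquad\child{n,j}=\{(n,j+1)\}\quad(j\ge1).
\]
Here $k_{\mathscr T}=\infty$ and $V_*=\{(n,0),(n,1):n\ge0\}$.

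\begin{example}[An arbitrarily large gain]\label{ex1}
Give the weight $a$ to the vertices of $V_*\setminus\{\rt\}$ and to the vertices $(0,j)$ with $j\in\mathcal N$. Let all other weights be $1$. Then
\[
R_t(n,1)=\sum_{m\ge0}\frac{t^{2m}}{(\lambda_{(n,2)}\cdots\lambda_{(n,m+1)})^2},\qquad R_t(n,0)\le1+\frac{t^2}{a^2}R_t(n,1).
\]
For $t<1$ these are bounded in $n$, while $R_1(1,1)=\infty$. By Corollary \ref{below}, $\rho_\lambda=\rho_\lambda^+=1$. Since $R_t(0,2^k)\ge(t/a)^{2k}$, we have $\rho_\lambda^-=a$.

The dual weight $\lambda'_v$ is $1/(2a)>1$ on $V_*\setminus\{\rt\}$ and $1/\lambda_v$ elsewhere. Each set $\childn nu$ has at most $n+1$ elements. Hence
\[
(2a)^{-2n}\le b_n\le(n+1)(2a)^{-2n}a^{-O(\log^2n)},
\]
and $\rho^\circ_\lambda=2a$. So $S$ has an analytic model on the unit disc, although Shimorin's model has radius exactly $2a$ and $\operatorname{dist}(0,\sigma_{ap}(S))=a$.
\end{example}

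\begin{example}[The exponent $\theta=1$ must be excluded]\label{ex2}
On the comb, let $\lambda_{(n+1,0)}=a$ and $\lambda_{(n,1)}=2^{-n}$, and let all other weights be $1$. Then $\delta(n+1,0)=4^{-n}/(a^2+4^{-n})$. For $t<1$,
\[
R_t(n,1)=\frac1{1-t^2},\qquad R_t(n,0)\le1+\frac{4^nt^2}{1-t^2}.
\]
So $\delta R_t$ is bounded on $V_*$ for every $t<1$, and $\rho_\lambda^+=1$. Now let $t>a$ and $y_n:=1/R_t(n,0)\le1$. By \eqref{rec}, $y_n\le(a/t)^2y_{n+1}+t^{-2}4^{-n}$. Iteration gives $y_n\le\frac43t^{-2}4^{-n}$. Hence $\delta^\theta R_t$ is unbounded on $V_*$ for every $\theta<1$, and $\rho_\lambda=a$.
\end{example}

\begin{example}[No fixed exponent $\theta<1$ suffices]\label{ex3}
Start with a path $u_0=\rt,u_1,u_2,\dots$. For each $k\ge1$, give $u_{2^k}$ a sibling $v_k$, followed by an infinite path without branching. Let $\lambda_{v_k}=a^k$, let $\lambda_{u_j}=a$ for $j\in\mathcal N$, and let all other weights be $1$. Then $V_*=\{u_0\}\cup\{u_{2^k},v_k:k\ge1\}$ and $\delta(u_{2^k})=a^{2k}/(1+a^{2k})$.

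The dual weights equal $1/a$ at the $u_j$ with $j\in\mathcal N$, and are at most $1$ elsewhere. In $\delta(u_{2^k})\beta_n(u_{2^k})$, the first factor cancels the contribution of the $k$th run, and the $l$th run with $l>k$ is reached only if $2^{l-1}\le n$. Thus $b_n\le(n+1)a^{-O(\log^2n)}$. As $R_1(v_1)=\infty$, we get $\rho_\lambda^\circ=\rho_\lambda=\rho_\lambda^+=1$.

On the other hand, $R_t(u_{2^k})\ge(t/a)^{2k}$. So $\rho_\lambda^-=a$, and $\delta^\theta R_t$ is unbounded on $V_*$ whenever $t>a^{1-\theta}$. The exponent in \eqref{rho0} must therefore tend to $1$ as $t\to\rho_\lambda$.
\end{example}

The radii in the three examples are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Example&$\rho_\lambda^-$&$\rho_\lambda^\circ$&$\rho_\lambda$&$\rho_\lambda^+$\\ \hline
\ref{ex1}&$a$&$2a$&$1$&$1$\\ \hline
\ref{ex2}&$a$&$a$&$a$&$1$\\ \hline
\ref{ex3}&$a$&$1$&$1$&$1$\\ \hline
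\end{tabular}
\end{center}

\section{The Neighbouring Spectral Radii}

The function $R_t$ also determines the inner radius of the approximate point spectrum, and what can be achieved when (M1) and (M2) are abandoned.

\begin{proposition}
Let $t,r>0$.
\begin{itemize}
\item[(i)] $S-w$ is bounded below for all $|w|\le t$ if and only if $R_t$ is bounded on $V$. Hence $\rho_\lambda^-=\operatorname{dist}(0,\sigma_{ap}(S))$.
\item[(ii)] If $S$ is unitarily equivalent to $\mathscr M_z$ on any reproducing kernel Hilbert space of vector-valued holomorphic functions on $\D_r$, then $r\le\rho_\lambda^+$. If $r<\rho_\lambda^+$, such a space exists, with a diagonal kernel and an orthonormal basis of monomials.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $R_t\le C$, then $\|\cdot\|_t$ is an equivalent norm on $H$. By \eqref{Bt}, $t^2\|B_tx\|_t^2\le(1-1/C)\|x\|_t^2$, so $r(B_t)<1/t$. Hence $S^*-w=S^*(I-wB_t)$ is onto for $|w|\le t$.

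Conversely, suppose that $S-w$ is bounded below for $|w|\le t$, and hence on a slightly larger disc. Applying Theorem \ref{allan} and taking adjoints, we get a right inverse $\sum_nX_nw^n$ of $S^*-w$ on that disc. Then $e_v,X_0e_v,X_1e_v,\dots$ is a backward orbit. By Lemma \ref{thomson}, $R_t(v)\le1+\sum_nt^{2n+2}\|X_n\|^2$ for all $v$.

(ii) Given such a realization $U$, the Taylor coefficients of $\gamma(w):=(\ev_{\overline w}U)^*$ satisfy $S^*\gamma_{n+1}=\gamma_n$. Since $Ue_v\ne0$, there are $n$ and $g$ with $(\gamma_ng)(v)\ne0$. For $t<r$, Lemma \ref{thomson} gives $\|\gamma_ng\|_t<\infty$. So $R_t(v)<\infty$.

Now let $r<\rho^+_\lambda$. As $R_t$ increases with $t$, the function $R_r$ is finite. For $v\in V$, put $x_n^v:=S^{*(n_v-n)}e_v$ if $n\le n_v$, and $x_n^v:=B_r^{\,n-n_v}e_v$ if $n>n_v$. Then $x_n^v\in H_n$, $S^*x_0^v=0$ and $S^*x^v_{n+1}=x_n^v$. By Lemma \ref{thomson}, we can choose $\varepsilon_v>0$ with $\sum_{v,n}\varepsilon_v^2r^{2n}\|x_n^v\|^2<\infty$. The formula $\gamma_ne_v:=\varepsilon_vx_n^v$ defines Hilbert--Schmidt operators on $H$ with $\sum_nr^{2n}\|\gamma_n\|^2<\infty$.

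Put $(Uf)(z):=\sum_n(\gamma_n^*f)z^n$ on $\D_r$. Then $US=\mathscr M_zU$, and $U$ is injective because $e_v\in\gamma_{n_v}H$. Give $UH$ the norm of $H$. Since $\gamma_nH\subseteq H_n$, each $Ue_v$ is a monomial, and the kernel coefficients $\gamma_j^*\gamma_k$ vanish for $j\ne k$.
\end{proof}

\end{document}
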